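\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Soft}{\operatorname{Soft}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Rep}{\operatorname{Rep}}
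\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\vect}{\operatorname{Vec}}
\newcommand{\svect}{\operatorname{sVec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\br}{\mathrm{br}}

\begin{document}

\title[Soft autoequivalences]{Soft autoequivalences of weakly group-theoretical fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tensor autoequivalences of a weakly group-theoretical fusion category which fix every simple object form a solvable group, and that every prime dividing its order divides the Frobenius-Perron dimension of the category. This extends theorems of Burnside and Sah on class-preserving automorphisms. For an arbitrary non-degenerate braided fusion category, we show that the non-abelian composition factors of the corresponding group all come from the simple components of the core. As an application, the lazy cohomology group of a weakly group-theoretical semisimple Hopf algebra is solvable. In particular, so is the group of classes of invariant Drinfeld twists on any finite group algebra.
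\end{abstract}

\maketitle

\section{Introduction}

A tensor autoequivalence $\alpha$ of a fusion category $\C$ is called \emph{soft} if $\alpha(X)\cong X$ for every simple object $X$. The isomorphism classes of soft autoequivalences form a finite group $\Soft(\C)$, the kernel of the action of $\Aut(\C)$ on the Grothendieck ring. When $\C$ is braided, we write $\Soft^{\br}(\C)$ for the subgroup of classes preserving the braiding. These are the symmetries which cannot be seen on the fusion rules.

\medbreak The basic example comes from a finite group $G$. An automorphism of $G$ fixes all the irreducible characters exactly when it preserves all the conjugacy classes, and $\Soft^{\br}(\Rep G)$ is the group $\Out_c(G)$ of class-preserving outer automorphisms. Burnside showed that this group can be nontrivial \cite{burnside}, and that the primes dividing its order divide $|G|$. Sah showed that it can be non-abelian, and deduced from the Schreier conjecture, now a theorem, that it is always solvable \cite{sah}.

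The larger group $\Soft(\Rep G)$ classifies the invariant Drinfeld twists on the group algebra. It is an instance of the lazy cohomology group of a Hopf algebra \cite{BC}. Guillot and Kassel \cite{GK} described the cosets of $\Out_c(G)$ in this group in terms of invariant alternating forms attached to normal abelian subgroups, and Davydov studied its multiplication when $|G|$ is prime to $6$ \cite{dav-twisted}. The analogous groups for connected compact groups and connected affine algebraic groups are abelian \cite{NT, EG}.

For modular categories, soft braided autoequivalences give nontrivial module categories with the identity matrix as modular invariant, and symmetries of topological phases that permute no anyons \cite{dav-bog, KB}. Davydov \cite{dav-bog} computed them for the Drinfeld center of $\Rep G$: they are built from a subgroup of $\Out_c(G)$ and the Bogomolov multiplier of $G$, so they form a solvable group.

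\medbreak The problem considered here is whether Sah's theorem holds for fusion categories, that is, whether $\Soft(\C)$ is always solvable. As far as we know, this had not been decided even for $\C=\Rep G$. We solve it for the weakly group-theoretical categories of \cite{ENO2}, a class which contains all group-theoretical and all solvable fusion categories.

\begin{theorem}\label{main}
Let $\C$ be a weakly group-theoretical fusion category. Then the group $\Soft(\C)$ is solvable, and every prime dividing its order divides $\FPdim \C$.
\end{theorem}

We do not settle the problem for arbitrary fusion categories. In the non-degenerate braided case, however, we reduce it to a question about simple categories. The adjoint subcategory of the core of such a category is a tensor product, over $\vect$ or $\svect$, of simple braided categories, which we call its \emph{components}; see Lemma \ref{components}.

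\begin{theorem}\label{reduction}
Let $\B$ be a non-degenerate braided fusion category, and let $\Ss_1,\dots,\Ss_n$ be the components of its core. Then every non-abelian composition factor of $\Soft^{\br}(\B)$ is a quotient of a subgroup of $\Aut^{\br}(\Ss_i)$, for some $i$.
\end{theorem}

Thus an analogue of the Schreier conjecture for simple braided fusion categories would give the solvability of $\Soft^{\br}(\B)$ in general.

\medbreak The difficulty in Theorem \ref{main} is that a soft autoequivalence of $\C$ need not be soft on the Drinfeld center, where it may permute the Tannakian subcategories. We therefore de-equivariantize by a subcategory $\Rep G$ which is maximal only among the stable ones. Natale's theorem on cores \cite{natale-core} shows that the remaining non-degenerate category is pointed. The category $\C$ itself becomes a multi-fusion category, and softness becomes a condition on the double cosets of a subgroup of $G$. The group-theoretical result needed to use this condition is proved in Section \ref{groups}. Like Sah's theorem, it depends on the classification of finite simple groups through the Schreier conjecture.

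In Section \ref{actions} we study group actions in the presence of a stable Tannakian subcategory. Theorems \ref{main} and \ref{reduction} are proved in Sections \ref{wgt} and \ref{braided}, respectively. Section \ref{hopf} contains applications to Brauer-Picard groups and Hopf algebras.

\section{Preliminaries and notation}

The base field is $\mathbb C$. Our general references are \cite{EGNO, DGNO}. Associativity constraints and the constraints of group actions are omitted from the notation. For a fusion category $\C$, we denote by $\Irr(\C)$ the set of isomorphism classes of simple objects, by $\Inv(\C)$ the group of invertible ones, and by $\Z(\C)$ the Drinfeld center. The pointed and adjoint subcategories are denoted $\C_{pt}$ and $\C_{ad}$.

\subsection{Classes of finite groups}
By a \emph{class} we mean a class $\X$ of finite groups closed under subgroups, quotients and extensions. An example is the class of solvable $\pi$-groups, for a set of primes $\pi$.

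A finite group $A$ has a smallest normal subgroup $A^{\X}$ whose quotient lies in $\X$. We say that $A$ is \emph{$\X$-perfect} if $A^{\X}=A$, or equivalently, if every homomorphism from $A$ to a group in $\X$ is trivial. The subgroup $A^{\X}$ is always $\X$-perfect, and a surjection $A\to S$ maps $A^{\X}$ onto $S^{\X}$.

\subsection{Autoequivalences of fusion categories}
The group $\Aut(\C)$ of isomorphism classes of tensor autoequivalences of a fusion category is finite \cite[Theorem 2.31]{ENO1}. Its subgroups need not act on $\C$ coherently, but this is easily remedied.

\begin{lemma}\label{lift}
Let $S$ be an $\X$-perfect subgroup of $\Aut(\C)$. There is a finite $\X$-perfect group $A$ acting on $\C$ whose image in $\Aut(\C)$ is $S$.
\end{lemma}

\begin{proof}
The obstruction to an action of $S$ is a class in $H^3(S,\Aut_\otimes(\id_\C))$, and it is compatible with pull-back \cite{galindo}. Write $S$ as a quotient of a free profinite group. The latter has cohomological dimension at most one, so the obstruction vanishes on one of its finite quotients $\widetilde S\to S$. Take $A=\widetilde S^{\X}$.
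\end{proof}

The next lemma is a form of the extension theory of \cite{ENO3}.

\begin{lemma}\label{graded}
Let $\F=\bigoplus_{g\in G}\F_g$ be a faithfully graded fusion category. Let $N\subseteq\Aut(\F)$ be the group of classes that stabilize every $\F_g$ and restrict to the trivial class in $\Aut(\F_e)$. Then $N$ belongs to any class containing the abelian groups $\Inv(\Z(\F_e))$ and $H^2(G,\mathbb C^\times)$.
\end{lemma}

\begin{proof}
Let $\widetilde N$ be the group of isomorphism classes of pairs $(\alpha,\eta)$, where $\alpha$ represents an element of $N$ and $\eta:\alpha|_{\F_e}\to\id$ is a tensor isomorphism. Such a pair makes $\alpha|_{\F_g}$ into an $\F_e$-bimodule autoequivalence. The bimodule category $\F_g$ is invertible, so its category of bimodule endofunctors is equivalent to $\Z(\F_e)$ \cite[Sections 5.1 and 6]{ENO3}. We obtain a homomorphism
$$\widetilde N\to\prod_{g\in G}\Inv(\Z(\F_e)).$$
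Since $\widetilde N$ maps onto $N$, it suffices to show that the image in $N$ of the kernel of this homomorphism comes from $H^2(G,\mathbb C^\times)$.

Let $(\alpha,\eta)$ be in the kernel. Choose bimodule isomorphisms $\alpha|_{\F_g}\to\id$, using $\eta$ when $g=e$. They identify $\alpha$ with the identity functor equipped with a tensor structure $J$ such that $J_{X,Y}=\id$ whenever $X$ or $Y$ belongs to $\F_e$. Apply the identity
$$J_{X\otimes Y,Z}\,(J_{X,Y}\otimes\id)=J_{X,Y\otimes Z}\,(\id\otimes J_{Y,Z})$$
with one of the three objects in $\F_e$. It shows that $J$ defines a bimodule automorphism of each of the equivalences $\F_g\boxtimes_{\F_e}\F_h\to\F_{gh}$. Such an automorphism is a scalar $j(g,h)$, and $j$ is a $2$-cocycle.
\end{proof}

\subsection{Tannakian subcategories and cores}\label{cores}
Let $\B$ be a braided fusion category. The M\"uger centralizer of a fusion subcategory $\E$ is denoted $\E'$. Suppose that $\E\cong\Rep G$ is Tannakian, and let $R\in\E$ be the algebra of functions on $G$. It is the only connected \'etale algebra of dimension $|G|$ in $\E$, and we identify $G$ with its automorphism group.

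The category $\B_R$ of right $R$-modules is a $G$-graded fusion category with an action of $G$, and $X\mapsto X\otimes R$ is an equivalence $\B\to(\B_R)^G$. The neutral component $\B_R^0$ is braided, and its equivariantization is $\E'$. Tannakian subcategories of $\B$ containing $\E$ correspond to $G$-stable Tannakian subcategories of $\B_R^0$. If $\B$ is non-degenerate, then so is $\B_R^0$, the grading is faithful, and
\begin{equation}\label{dims}
\FPdim\B=|G|\FPdim\B_R=|G|^2\FPdim\B_R^0.
\end{equation}
See \cite[Section 4]{DGNO}. When $\E$ is a maximal Tannakian subcategory, $\B_R^0$ is the \emph{core} of $\B$ \cite[Section 5]{DGNO}.

Weakly group-theoretical fusion categories are those Morita equivalent to a nilpotent one. They have integer dimension, and the property passes to centers, equivariantizations and fusion subcategories \cite[Proposition 4.1]{ENO2}. It also passes from $\B$ to $\B_R^0$ \cite[Proposition 4.1]{natale-witt}. We shall use the following result.

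\begin{theorem}[{\cite[Theorem 1.1]{natale-core}}]\label{core}
The core of a weakly group-theoretical braided fusion category is either pointed, or the Deligne product of a pointed braided category and an Ising braided category.
\end{theorem}

\section{Automorphisms preserving double cosets}\label{groups}

We use two facts about finite groups. The outer automorphism group of a finite simple group is solvable (the Schreier conjecture), and a finite group with a fixed-point-free automorphism of prime order is nilpotent \cite{thompson}. We also need the classical results recalled in the introduction.

\begin{theorem}[Burnside, Sah]\label{sah}
If $K$ is a finite $\pi$-group, then $\Out_c(K)$ is a solvable $\pi$-group.
\end{theorem}

Solvability is \cite[Theorem 2.10]{sah}. For the other assertion, a class-preserving automorphism of prime order $p\notin\pi$ has a fixed point in each conjugacy class, and a subgroup meeting every class is the whole group.

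\begin{proposition}\label{overgroups}
Let $K$ be a subgroup of a finite group $G$. The automorphisms of $G$ that fix $K$ pointwise and stabilize every subgroup containing $K$ form a solvable group.
\end{proposition}

\begin{proof}
Suppose that $B\neq1$ is a perfect group of such automorphisms, with $|G|$ as small as possible. We may enlarge $K$ and assume that $K=C_G(B)$. By minimality, $B$ acts trivially on every proper subgroup containing $K$. Hence $K$ is a maximal subgroup, and
\begin{equation}\label{samefixed}
C_G(b)=K\qquad\text{for all }1\neq b\in B.
\end{equation}

If $K$ contained a normal subgroup $N\neq1$ of $G$, then $B$ would act trivially on $N$ and, by minimality, on $G/N$. This would make $B$ abelian. Therefore $G$ is a primitive permutation group on $G/K$. It has at most two minimal normal subgroups, so the perfect group $B$ stabilizes each of them. Let $M$ be one. Then $G=KM$, and $B$ acts faithfully on $M$, commuting with the conjugation action of $K$.

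If $M$ is abelian, it is an irreducible $K$-module. By Schur's lemma $B$ embeds in the multiplicative group of a finite field, which is impossible. So $M=T_1\times\dots\times T_m$, where the $T_i$ are non-abelian simple groups permuted transitively by $K$. It follows that all the cycles of an element $b\in B$ on the set of factors have the same length $e(b)$.

Put $D=K\cap M$. By \eqref{samefixed}, $D=C_M(b)$ for every $b\neq1$. Taking $b$ of prime order, we get $D\neq1$ from Thompson's theorem. If $b\neq1$ and $e(b)=1$, then $D=\prod_i(D\cap T_i)$. If $e(b)>1$, then $D\cap T_i=1$ for all $i$. Thus the two possibilities cannot both occur.

Assume that $e(b)>1$ for all $b\neq1$. Then $b^{e(b)}=1$, and hence $|D|=|T_1|^{m/e(b)}$. So all the nontrivial elements of $B$ have the same order. Then $B$ is a $p$-group, a contradiction.

Therefore $B$ stabilizes every $T_i$. By the Schreier conjecture, each $b\in B$ acts on $M$ as conjugation by a unique element $m_b\in M$, and $b\mapsto m_b$ is an injective homomorphism. Since $b$ commutes with the action of $K$, the element $m_b$ centralizes $K$. But $K$ is maximal and not normal, so it is its own normalizer. Hence $m_b\in Z(K)$, and $B$ is abelian. This is the final contradiction.
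\end{proof}

\begin{corollary}\label{doublecosets}
Let $G$ be a finite $\pi$-group and let $K\subseteq G$ be a subgroup. The automorphisms of $G$ that fix $K$ pointwise and stabilize every double coset $KgK$ form a solvable $\pi$-group.
\end{corollary}

\begin{proof}
Solvability follows from Proposition \ref{overgroups}. Let $b$ be such an automorphism, with $b^p=1$ for a prime $p\notin\pi$. The cardinality of a double coset is prime to $p$, so $b$ fixes one of its elements. Since $b$ fixes $K$ pointwise, it fixes all of them. Thus $b=1$.
\end{proof}

\begin{corollary}\label{orbits}
Let a finite $\pi$-group $K$ act on a finite $\pi$-group $W$ by automorphisms. The automorphisms of $W$ that commute with $K$ and stabilize every $K$-orbit form a solvable $\pi$-group.
\end{corollary}

\begin{proof}
Extend them to $W\rtimes K$ by the identity on $K$, and apply Corollary \ref{doublecosets}.
\end{proof}

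\section{Group actions and Tannakian subcategories}\label{actions}

Throughout this section, a finite group $A$ acts on a fusion category $\C$ by soft autoequivalences. We treat two situations together:
\begin{enumerate}
\item[(I)] $\B=\Z(\C)$, with the induced action of $A$.
\item[(II)] $\B=\C$ is a non-degenerate braided fusion category, and $A$ preserves the braiding.
\end{enumerate}
In both cases $\B$ is non-degenerate, and there is an $A$-equivariant central functor $\B\to\C$, namely the forgetful functor or the identity.

Let $\pi$ be the set of prime divisors of $\FPdim\B$ if this number is an integer, and the set of all primes otherwise. We fix a class $\X$ containing all solvable $\pi$-groups, and we assume that $A$ is $\X$-perfect.

\medbreak Let $\E\cong\Rep G$ be an $A$-stable Tannakian subcategory of $\B$, with regular algebra $R$. Put
$$\F=\B_R,\qquad \Pp=\B_R^0,\qquad \D=\C_R.$$
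Here $\D$ is the category of modules over the image of $R$ in $\C$. It is a multi-fusion category, and $X\mapsto X\otimes R$ is an equivalence $\C\to\D^G$ \cite[Section 4.2]{DGNO}.

If a fusion category has integer dimension, the orders of its group of invertible objects and of its universal grading group divide that dimension \cite[Propositions 8.15 and 8.20]{ENO1}. Hence, by \eqref{dims}, the groups $G$, $\Inv(\Pp)$, $\Inv(\Z(\Pp))$ and $\Aut_\otimes(\id_\F)$ are $\pi$-groups.

Let $\Gamma$ be the group of pairs $(a,\phi)$, where $a\in A$ and $\phi:a(R)\to R$ is an isomorphism of algebras, with product
$$(a,\phi)(a',\phi')=(aa',\phi\circ a(\phi')).$$
By the uniqueness of $R$, there is an exact sequence $1\to G\to\Gamma\to A\to1$. The element $\gamma=(a,\phi)$ sends an $R$-module $M$ to $a(M)$, made into an $R$-module by means of $\phi$. This defines actions of $\Gamma$ on $\F$, $\Pp$ and $\D$, which extend those of $G$. The grading of $\F$ is defined by the double braiding with $R$, so that $\gamma(\F_g)=\F_{\gamma g\gamma^{-1}}$. For an object $X$ of $\B$ or of $\C$, we have an isomorphism of $R$-modules
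\begin{equation}\label{free}
\id\otimes\phi:\ \gamma(X\otimes R)\to a(X)\otimes R.
\end{equation}

Write the unit of $\D$ as a sum $\bigoplus_{x\in\Omega}\1_x$ of simple objects, and put $\D_{xy}=\1_x\otimes\D\otimes\1_y$. The group $G$ is transitive on $\Omega$, because the unit of $\D^G$ is simple. In case (II), $\Omega$ is a point and $\D=\F$. In case (I), Schauenburg's theorem gives a braided equivalence $\Pp\cong\Z(\D)$, under which the forgetful functor $\Z(\D)\to\D$ is the one induced by $\Z(\C)\to\C$; see \cite{schauenburg} and \cite[Theorem 3.20]{DMNO}. In particular the unit of $\Z(\D)$ is simple, so $\D$ is indecomposable. Thus $\D_{xy}\neq0$ for all $x,y$, in both cases.

We fix $x\in\Omega$, and denote by $K$ and $\Gamma_x$ its stabilizers in $G$ and $\Gamma$. By transitivity, $\Gamma_x/K\cong A$.

\begin{lemma}\label{softness}
Let $\gamma\in\Gamma_x$. Then:
\begin{enumerate}
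\item[(i)] $\gamma$ stabilizes every $K$-orbit in $\Irr(\D_{xx})$;
\item[(ii)] $\gamma g\gamma^{-1}\in KgK$, for all $g\in G$;
\item[(iii)] $\gamma$ stabilizes every conjugacy class of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma=(a,\phi)$. For $X\in\Irr(\C)$, the simple constituents of $X\otimes R$ form a single $G$-orbit in $\Irr(\D)$, and every orbit arises in this way. Since $a(X)\cong X$, it follows from \eqref{free} that $\gamma$ stabilizes each of these orbits. An element of $G$ taking a simple object of $\D_{xx}$ into $\D_{xx}$ belongs to $K$. This gives (i).

Since all the $\D_{yz}$ are nonzero, $\gamma$ also stabilizes every $G$-orbit in $\Omega\times\Omega$, and hence every $K$-orbit in $\Omega$. Thus $\gamma g\gamma^{-1}x=\gamma gx\in Kgx$, which is (ii).

For $X\in\C$, the group $G$ acts on $E(X)=\Hom_\C(\1,X\otimes R)$ through its action on $R$. We have
$$E(X)=\bigoplus_{y\in\Omega}E_y(X),\qquad E_y(X)=\Hom_\D(\1_y,X\otimes R),$$
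and $E_x(X)$ is a representation of $K$. The objects $\1_y$ span the category of vector bundles on $\Omega$, whose equivariantization is $\Rep K$. So every irreducible representation of $K$ is of the form $E_x(X)$, with $X$ simple.

The map $f\mapsto(\id\otimes\phi)\circ a(f)$ is an isomorphism $E_x(X)\to E_x(a(X))$. It carries the action of $k\in K$ to the action of $\phi\,a(k)\,\phi^{-1}=\gamma k\gamma^{-1}$. As $a(X)\cong X$, conjugation by $\gamma$ fixes every irreducible character of $K$. This proves (iii).
\end{proof}

\begin{proposition}\label{centralizer}
There is an $\X$-perfect subgroup $B\subseteq\Gamma_x$ which centralizes $G$ and maps onto $A$.
\end{proposition}

\begin{proof}
By Lemma \ref{softness} (iii), conjugation defines a homomorphism $A\cong\Gamma_x/K\to\Out_c(K)$. It is trivial, by Theorem \ref{sah}. Hence $C=C_{\Gamma_x}(K)$ maps onto $A$, and so does $B=C^{\X}$. By Lemma \ref{softness} (ii) and Corollary \ref{doublecosets}, the image of $B$ in $\Aut(G)$ is a solvable $\pi$-group. It is therefore trivial.
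\end{proof}

\begin{proposition}\label{descent}
Let $B$ be as in Proposition \ref{centralizer}. If the homomorphism $B\to\Aut(\Pp)$ is trivial, then so is $A\to\Aut(\B)$.
\end{proposition}

\begin{proof}
Since $B$ centralizes $G$, it stabilizes every component $\F_g$. By Lemma \ref{graded}, its image in $\Aut(\F)$ belongs to $\X$, and so it is trivial.

Let $b=(a,\phi)\in B$. As $b$ commutes with $G$, it acts on $\F^G$, and \eqref{free} identifies this action with that of $a$ on $\B$. Choose a tensor isomorphism $\tau:b\to\id_\F$, and put $T=\Aut_\otimes(\id_\F)$. For $g\in G$, the morphisms $\tau_{g(M)}\circ g(\tau_M)^{-1}$ form a tensor automorphism of the functor $g$. It is given by an element $t_g\in T$, and $g\mapsto t_g$ is a $1$-cocycle.

Let $(M,u_g:g(M)\to M)$ be an equivariant object. Then $\tau_M$ identifies its image under $b$ with $(M,(t_g)_M\circ u_g)$. Hence the class of $a$ lies in the image of the homomorphism $Z^1(G,T)\to\Aut(\F^G)$ defined by this last formula. Since $Z^1(G,T)$ is an abelian $\pi$-group and $A$ is $\X$-perfect, the proposition follows.
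\end{proof}

\section{Weakly group-theoretical fusion categories}\label{wgt}

In this section $\C$ is weakly group-theoretical, $\pi$ is the set of prime divisors of $\FPdim\C$, and $\X$ is the class of solvable $\pi$-groups. By Lemma \ref{lift}, there is a finite $\X$-perfect group $A$ acting on $\C$ with image $\Soft(\C)^{\X}$. Since $\FPdim\Z(\C)=(\FPdim\C)^2$, we are in case (I) of Section \ref{actions}. We choose $\E$ maximal among the $A$-stable Tannakian subcategories of $\Z(\C)$, and keep the notation of that section.

\medbreak The equivalence $\Pp\cong\Z(\D)$ and the indecomposability of $\D$ give an equivalence $\Pp\cong\Z(\D_{xx})$ \cite[Theorem 2.5.1]{KZ}. The corresponding forgetful functor
$$F_x:\Pp\to\D_{xx}$$
takes an object to the $(x,x)$-component of its image in $\D$. It is dominant, and it commutes with the action of $\Gamma_x$ on isomorphism classes.

\begin{lemma}\label{pointed}
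The category $\Pp$ is pointed.
\end{lemma}

\begin{proof}
Let $\T$ be a $\Gamma$-stable Tannakian subcategory of $\Pp$. Then $\T^G$ is an $A$-stable Tannakian subcategory of $\Z(\C)$ containing $\E$, so $\T=\vect$. It follows that $\Rep\Gamma$ is a maximal Tannakian subcategory of the braided category $\Pp^\Gamma$. Thus $\Pp$ is the core of $\Pp^\Gamma$.

Since $\Pp^\Gamma$ is weakly group-theoretical, Theorem \ref{core} applies, and it remains to exclude an Ising factor. Consider the multiplicative central charge for the spherical structure with positive dimensions. It equals $1$ for a Drinfeld center, it is an eighth root of unity for a pointed non-degenerate category, and it is a primitive sixteenth root of unity for an Ising category \cite[Section 6 and Appendices A, B]{DGNO}. As $\Pp\cong\Z(\D_{xx})$, there is no Ising factor.
\end{proof}

\begin{lemma}\label{trivialonP}
Let $B$ be as in Proposition \ref{centralizer}. Then $B\to\Aut(\Pp)$ is trivial.
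\end{lemma}

\begin{proof}
Let $V=\Inv(\Pp)$. The double braiding gives a non-degenerate $\Gamma$-invariant bicharacter on $V$. By Lemma \ref{pointed} and the dominance of $F_x$, the category $\D_{xx}$ is pointed and
$$\Irr(\D_{xx})=V/U,\qquad U=\{v\in V: F_x(v)\cong\1_x\}.$$
The bicharacter is trivial on $U\times U$, because every half-braiding with the unit object is the identity. Moreover $|V|=(\FPdim\D_{xx})^2=|V/U|^2$. So the bicharacter identifies $U$ with the dual group of $V/U$, compatibly with the action of $\Gamma_x$.

The action of $B$ on $V/U$ commutes with $K$, and it stabilizes the $K$-orbits by Lemma \ref{softness} (i). By Corollary \ref{orbits}, this action is trivial. By duality, $B$ acts trivially on $U$. Therefore it acts on $V$ through the abelian $\pi$-group $\Hom(V/U,U)$, and hence trivially. Finally, a braided autoequivalence of a pointed braided category is determined up to isomorphism by its action on simple objects \cite[Section 8.4]{EGNO}.
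\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{trivialonP} and Proposition \ref{descent}, the group $\Soft(\C)^{\X}$ lies in the kernel of $\Aut(\C)\to\Aut^{\br}(\Z(\C))$. This kernel consists of the conjugations by invertible objects of $\C$; see \cite[Theorem 1.1]{ENO3} and \cite{NR}. If conjugation by $z\in\Inv(\C)$ is soft, then it fixes all invertible objects, so $z$ is central in $\Inv(\C)$. Thus $\Soft(\C)^{\X}$ is a quotient of a subgroup of the center of $\Inv(\C)$, which is an abelian $\pi$-group. Being $\X$-perfect, $\Soft(\C)^{\X}$ is trivial. In other words, $\Soft(\C)$ is a solvable $\pi$-group.
\end{proof}

\begin{corollary}
Let $\C$ be weakly group-theoretical. Then $\Aut(\C)$ and its image in the automorphism group of the Grothendieck ring have the same non-abelian composition factors. If $\FPdim\C$ is a power of a prime $p$, then $\Soft(\C)$ is a $p$-group. \qed
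\end{corollary}

\section{Non-degenerate braided fusion categories}\label{braided}

Let $\B$ be any non-degenerate braided fusion category, let $\E\cong\Rep G$ be a maximal Tannakian subcategory, and let $\Pp$ be the core. Put $\Q=\Pp_{ad}$ and $\T=\Q_{pt}$. We define the \emph{components} of $\Pp$ to be the fusion subcategories of $\Q$ that are minimal among those strictly containing $\T$. The following lemma combines arguments from \cite[Section 5]{DGNO} and \cite[Section 4]{DNO}.

\begin{lemma}\label{components}
The category $\T$ is $\vect$ or $\svect$. The components $\Ss_1,\dots,\Ss_n$ have M\"uger center $\T$, they centralize each other, and
$$\Q\cong\Ss_1\boxtimes_\T\dots\boxtimes_\T\Ss_n.$$
\end{lemma}

\begin{proof}
The category $\Pp$ has no nontrivial $G$-stable Tannakian subcategory. Since $\Q'=\Pp_{pt}$ \cite[Corollary 3.27]{DGNO}, the M\"uger center of $\Q$ is $\T$. A symmetric fusion category has a unique maximal Tannakian subcategory, of index at most two. That of $\T$ is $G$-stable, hence trivial. So $\T$ is $\vect$ or $\svect$.

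In the second case, the nontrivial simple object of $\T$ fixes no simple object of $\Q$ \cite[Proposition 2.6]{ENO2}. So in both cases, for $X\in\Irr(\Q)$, the only invertible summand of $X\otimes X^*$ is $\1$.

Let $\mathcal U$ and $\mathcal V$ be fusion subcategories of $\Q$ with $\mathcal U\cap\mathcal V\subseteq\T$. We claim that $\mathcal U_{ad}$ centralizes $\mathcal V$. Indeed, for simple objects $X\in\mathcal U$ and $Y\in\mathcal V$, the space
$$\End(X\otimes Y)\cong\Hom(X^*\otimes X,Y\otimes Y^*)$$
is one-dimensional. Hence the double braiding of $X$ and $Y$ is a scalar, and $X\otimes X^*$ centralizes $Y$.

A minimal nontrivial Tannakian subcategory of $\Q$ is the representation category of a simple group. This group is non-abelian, because $\T$ has no nontrivial Tannakian subcategory. So such a subcategory equals its adjoint. By the claim, these subcategories centralize each other, and they generate a $G$-stable Tannakian subcategory. It follows that $\Q$ has no nontrivial Tannakian subcategory.

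Consequently, every fusion subcategory $\Ss$ with $\T\subseteq\Ss\subseteq\Q$ has M\"uger center $\T$. Then $\Q$ is the product over $\T$ of $\Ss$ and its centralizer in $\Q$; see \cite[Theorem 4.2]{mueger} and \cite[Proposition 4.3]{DNO}. By induction, $\Q$ is a product of components.

It remains to see that every component occurs in this product. A component $\Ss$ contains a non-invertible simple object, so $\Ss_{ad}\not\subseteq\T$, and $\Ss$ is generated by $\Ss_{ad}$ and $\T$. By the claim, $\Ss$ centralizes every other component. If it did not occur in the product, it would lie in the M\"uger center $\T$ of $\Q$, which is absurd.
\end{proof}

\begin{lemma}\label{gluing}
The classes in $\Aut^{\br}(\Q)$ that stabilize every component and restrict to the trivial class on it form an abelian group.
\end{lemma}

\begin{proof}
The group in question is trivial if $\T=\vect$ or $n=0$. Otherwise, consider the group of isomorphism classes of tuples $(\alpha,\eta_1,\dots,\eta_n)$, where $\alpha$ is a braided autoequivalence and the $\eta_i:\alpha|_{\Ss_i}\to\id$ are tensor isomorphisms. On $\T$, each $\eta_i$ differs from $\eta_1$ by a sign. These signs define a homomorphism to $\{\pm1\}^{n-1}$. If they are all trivial, then $\eta_1\otimes\dots\otimes\eta_n$ is balanced over $\T$ and descends to an isomorphism $\alpha\to\id_\Q$. This isomorphism respects the tensor structures, because $\alpha$ is braided. So our group is a quotient of a subgroup of $\{\pm1\}^{n-1}$.
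\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $\X$ be the class of finite groups each of whose composition factors is cyclic or a quotient of a subgroup of some $\Aut^{\br}(\Ss_i)$. By Lemma \ref{lift}, there is a finite $\X$-perfect group $A$ acting on $\B$ with image $\Soft^{\br}(\B)^{\X}$. A soft autoequivalence stabilizes every fusion subcategory, and in particular $\E$. So we are in case (II) of Section \ref{actions}, with $K=G$.

Let $B$ be as in Proposition \ref{centralizer}. It commutes with $G$ and, by Lemma \ref{softness} (i), it stabilizes every $G$-orbit in $\Irr(\Pp)$. By Corollary \ref{orbits}, it acts trivially on $\Inv(\Pp)$.

We next show that $B$ stabilizes every component. Define the support of $X\in\Irr(\Q)$ to be the set of indices $i$ such that $X$ does not centralize $\Ss_i$. Every subset $I\subseteq\{1,\dots,n\}$ is a support. To see this, choose simple objects $X_i\in\Ss_i$ not in $\T$, and let $X$ be a simple summand of $\bigotimes_{i\in I}X_i$. Then $X$ centralizes $\Ss_j$ for $j\notin I$. If it centralized $\Ss_i$ for some $i\in I$, then so would $X_i$, which is a summand of $X\otimes\bigotimes_{j\in I\setminus\{i\}}X_j^*$. This contradicts $X_i\notin\T$.

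It follows that $B$ stabilizes every $G$-orbit of subsets of $\{1,\dots,n\}$, that is, every $G$-orbit in the permutation module $\mathbb F_2^n$. By Corollary \ref{orbits}, $B$ acts trivially on this module, as required.

By the choice of $\X$, the homomorphisms $B\to\Aut^{\br}(\Ss_i)$ are trivial. Then $B\to\Aut(\Q)$ is trivial, by Lemma \ref{gluing}. The universal grading of $\Pp$ has neutral component $\Q$, and its group is canonically dual to $\Inv(\Pp)$. So $B$ stabilizes every homogeneous component of this grading, and Lemma \ref{graded} shows that $B\to\Aut(\Pp)$ is trivial. By Proposition \ref{descent}, $\Soft^{\br}(\B)^{\X}=1$. This proves the theorem.
\end{proof}

\begin{corollary}
Let $\B$ be a non-degenerate braided fusion category. Suppose that each component of its core has multiplicity-free fusion rules, with a solvable group of automorphisms. Then $\Soft^{\br}(\B)$ is solvable.
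\end{corollary}

\begin{proof}
A soft autoequivalence of a multiplicity-free category is the identity functor with a tensor structure given by scalars. So the groups $\Soft^{\br}(\Ss_i)$ are abelian, and the groups $\Aut^{\br}(\Ss_i)$ are solvable.
\end{proof}

\section{Brauer-Picard groups and semisimple Hopf algebras}\label{hopf}

The Brauer-Picard group of a fusion category $\C$ is isomorphic to $\Aut^{\br}(\Z(\C))$ \cite[Theorem 1.1]{ENO3}. Applying Theorem \ref{main} to the center, we get:

\begin{corollary}
Let $\C$ be a weakly group-theoretical fusion category. The kernel of the action of the Brauer-Picard group of $\C$ on $\Irr(\Z(\C))$ is solvable, and every prime dividing its order divides $\FPdim\C$. \qed
\end{corollary}

Let $H$ be a semisimple Hopf algebra. A Drinfeld twist $J\in H\otimes H$ is \emph{invariant} if it commutes with $\Delta(H)$. The invariant twists form a group. Its quotient by the twists $(z\otimes z)\Delta(z)^{-1}$, where $z$ is a central unit of $H$, is the lazy cohomology group $H^2_\ell(H^*)$ \cite{BC, GK}. We say that $H$ is weakly group-theoretical if $\Rep H$ is.

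\begin{theorem}\label{lazy}
Let $H$ be a weakly group-theoretical semisimple Hopf algebra. The following groups are solvable, and every prime dividing their order divides $\dim H$:
\begin{enumerate}
\item[(i)] the lazy cohomology groups $H^2_\ell(H)$ and $H^2_\ell(H^*)$;
\item[(ii)] the group of Hopf algebra automorphisms of $H$ that fix all the irreducible characters, modulo conjugations by group-like elements.
\end{enumerate}
\end{theorem}

\begin{proof}
A soft autoequivalence of $\Rep H$ is isomorphic to the identity functor with some tensor structure. Tensor structures on the identity functor are given by invariant twists, and isomorphisms between them by central units. Hence $H^2_\ell(H^*)\cong\Soft(\Rep H)$. The category $\Rep H^*$ is Morita equivalent to $\Rep H$, so it is also weakly group-theoretical. Thus (i) follows from Theorem \ref{main}.

An automorphism $f$ as in (ii) induces a soft autoequivalence of $\Rep H$. A tensor isomorphism between this functor and the identity is given by a unit $u\in H$ such that $\Delta(u)=u\otimes u$ and $f$ is conjugation by $u$. So the group in (ii) embeds in $\Soft(\Rep H)$.
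\end{proof}

For $H=\mathbb CG$, part (ii) is Theorem \ref{sah}, while part (i) gives:

\begin{corollary}
For every finite group $G$, the group of classes of invariant Drinfeld twists on $\mathbb CG$ is solvable, and every prime dividing its order divides $|G|$. \qed
\end{corollary}

\begin{remark}
In these statements ``solvable'' cannot be replaced by ``abelian'', in view of the examples in \cite{sah}. Semisimplicity cannot be dropped either. For a nonzero finite-dimensional vector space $W$, the group $GL(W)$ acts on the Hopf algebra $\Lambda(W)\rtimes\mathbb C[\mathbb Z/2]$. It fixes both irreducible characters, and only $\pm1$ act as conjugations by group-like elements.
\end{remark}

\end{document}
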